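# Overall Equivalence of Two Maximum Entropy Nonequilibrium Ensembles and the Converse Problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Auslender and Kalashnikov showed that a solution of the balance equations of the Zubarev–Kalashnikov ensemble (NESOM-2) also solves those of Zubarev's ensemble (NESOM-1), provided that a generating functional exists and is differentiable. The converse was left open. We show that it is false, and we find its correct form for homogeneous quantum lattice systems with constant, periodic or almost periodic Hamiltonians, perturbed by a field switched on in the past. In the absence of phase coexistence, the solutions of NESOM-2 are exactly those solutions of NESOM-1 whose normalization exponent vanishes per unit volume. The two ensembles then agree on every local observable. No postulate on the generating functional is needed. Near a regular equilibrium state with Drude weights below 1/4, the exponent vanishes automatically and the full converse holds. At phase coexistence even the direct statement can fail.

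## Preface

The nonequilibrium statistical operator method (NESOM) builds an ensemble from the history of a maximum entropy distribution. NESOM-1, due to Zubarev [1] and McLennan [2], averages the logarithm of that distribution over the past. NESOM-2, due to Zubarev and Kalashnikov [3], averages the distribution itself. Each version determines its macro-parameters from its own balance equations (BE). Results can be carried from one version to the other only if the two are equivalent.

After the early arguments of Refs.[4–6], Auslender and Kalashnikov [7] proved by convexity that every solution of the NESOM-2 equations solves the NESOM-1 equations. This theorem, as revised by Auslender [8], is the strongest result on the problem known to us. It rests on a postulate, Axiom 4 of Ref.[8], that the generating functional of NESOM-1 has a twice differentiable limit. Agreement on other observables requires a new postulate of the same kind for each family of them. The converse is left undecided.

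The present paper addresses all three points. It takes from Refs.[7,8] the idea that the normalization factor of NESOM-1 is the decisive quantity. Its other tools are conservation of the specific entropy and strict convexity of the pressure. Jakšić, Pillet, Tauber and Szczepanek [9,10] have combined these in a different problem, the approach to equilibrium. Earlier treatments are compared in Appendix II.

## 1 Introduction

Let a system occupy a finite domain $\Omega$ and have the propagator $U(t,s)$. Write $\gamma[B]=e^{-B}/\mathrm{Tr}\,e^{-B}$. Gross variables $P_{n,\Omega}$ and macro-parameters $F_n(t)$ define the quasi-equilibrium operator
$$\rho_q(t)=\gamma[X_\Omega(t)],\qquad X_\Omega(t)=\sum_nF_n(t)P_{n,\Omega}.$$
Put $\rho_q(s;t)=U(t,s)\rho_q(s)U(t,s)^*$, and denote the average over the past by
$$\mathsf M^t_\varepsilon[u(s)]=\varepsilon\int_{-\infty}^te^{\varepsilon(s-t)}u(s)\,ds. \tag{1}$$
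The two ensembles are
$$\rho^{(1)}_\varepsilon(t)=\exp\big(\Psi_\varepsilon(t)+\mathsf M^t_\varepsilon[\ln\rho_q(s;t)]\big),\qquad \rho^{(2)}_\varepsilon(t)=\mathsf M^t_\varepsilon[\rho_q(s;t)], \tag{2}$$
where the number $\Psi_\varepsilon(t)$ normalizes the trace.

Averages per unit volume $\langle A\rangle^{(\alpha)}_t$, $\alpha=1,2$, are obtained by taking first the thermodynamic limit (TL) and then the limit $\varepsilon\downarrow0$ ($\varepsilon$L). The balance equations BE-$\alpha$ are
$$\langle P_n\rangle^{(\alpha)}_t=\lim_{|\Omega|\to\infty}|\Omega|^{-1}\mathrm{Tr}\,\rho_q(t)P_{n,\Omega}\quad\text{for all }n,t. \tag{3}$$

Let $\psi_\varepsilon(t)$ be the TL of $\Psi_\varepsilon(t)/|\Omega|$, and let $\psi=\liminf_{\varepsilon\downarrow0}\psi_\varepsilon(0)$. Section 4 proves, under conditions stated there, that
$$\text{BE-2}\iff\text{BE-1 and }\psi=0, \tag{4}$$
and that either side implies $\langle A\rangle^{(1)}_t=\langle A\rangle^{(2)}_t$ for all $A$. Section 5 shows that the condition $\psi=0$ cannot be omitted in general, and gives a regime in which it can.

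## 2 Variational Identity

Let $\mathcal D(\rho\|\rho')=\mathrm{Tr}\,\rho(\ln\rho-\ln\rho')$. For every density matrix $\rho$, Eq.(2) gives
$$\mathsf M^t_\varepsilon[\mathcal D(\rho\|\rho_q(s;t))]=\mathcal D(\rho\|\rho^{(1)}_\varepsilon(t))+\Psi_\varepsilon(t). \tag{5}$$
This is the known variational property of the log-Euclidean mean [11]. Thus $\Psi_\varepsilon$ is the least mean relative entropy with which one solution of the Liouville equation can follow the prescribed history. Section 4.1 shows that $\psi=0$ restricts this history severely.

We also use the following consequence of the Peierls–Bogoliubov inequality:
$$\mathcal D(\gamma[A]\|\gamma[B])\le\mathrm{Tr}\,(\gamma[A]-\gamma[B])(B-A)\le\mathrm{spr}(A-B). \tag{6}$$
Here $\mathrm{spr}$ is the difference between the largest and the smallest eigenvalue.

## 3 TL and $\varepsilon$L on a Lattice

Consider finite-dimensional spins on $\mathbb Z^d$, and let $\Omega$ run over centered cubes. A *density* is a self-adjoint element $A$ of the quasi-local algebra. Its translates are $A_x$, and $A_\Omega$ is the normalized partial trace of $\sum_{x\in\Omega}A_x$ over the exterior of $\Omega$. A *state* always means a translation-invariant state. States form a compact set in the weak* topology.

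A *TL point* of a family $\rho_\Omega$ is a limit point of the functionals $A\mapsto|\Omega|^{-1}\mathrm{Tr}\,\rho_\Omega A_\Omega$. It is a state. A *limit state* of NESOM-$\alpha$ at time $t$ is a limit point, as $\varepsilon\downarrow0$, of TL points of $\rho^{(\alpha)}_\varepsilon(t)$. We write $\langle A\rangle^{(\alpha)}_t=a$ if all limit states take the value $a$ on $A$. This is the usual definition whenever the TL exists, and it spares us from postulating that it does.

For $\lambda>0$ put $\|A\|_\lambda=\inf\sum_\Lambda e^{\lambda|\Lambda|}\|A^\Lambda\|$. The infimum is over decompositions of $A$ into densities $A^\Lambda$ supported in finite connected sets $\Lambda\ni0$. Balls of this norm are compact in the operator norm.

**Assumption 1.** Time ranges over $t\le t_1$, where $t_1\ge0$. The measurable history $X(t)$ lies in the closed real span $V$ of the gross variables, which may be infinite in number. For some $\lambda>0$, $\sup_t\|X(t)\|_\lambda<\infty$.

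The closure $K\subset V$ of the history is then compact. By a *driving* we mean a bounded measurable function on $\mathbb R$ whose values are densities supported in a fixed cube $Q\ni0$.

**Assumption 2.** The Hamiltonian is $h(t)_\Omega$, where $h=h_0+v$ is a sum of two drivings and $\int_{-\infty}^{t_1}\|v\|\,dt<\infty$. The driving $h_0$ is *recurrent*. That is, every sequence of its time translates has a subsequence converging in $L^1_{\rm loc}$, and $h_0$ is a limit of translates of each such limit.

Constant, periodic and almost periodic drivings are recurrent. We use three groups of standard facts.

**(F1)** [12] The pressure $p(A)=\lim|\Omega|^{-1}\ln\mathrm{Tr}\,e^{-A_\Omega}$ exists. It is related to the upper semicontinuous specific entropy $\mathfrak s$ by
$$p(A)=\max_\nu[\mathfrak s(\nu)-\nu(A)],\qquad\mathfrak s(\nu)=\inf_A[p(A)+\nu(A)].$$
The maximizers form the set $\mathrm{Eq}(A)$ of equilibrium states. The function $f\mapsto p(A+fB)$ is differentiable at $0$ if and only if all of them agree on $B$.

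Define
$$D(\nu|A)=\nu(A)+p(A)-\mathfrak s(\nu),\qquad\|A\|_*=\max_\nu\nu(A)-\min_\nu\nu(A).$$
The function $D$ is nonnegative and jointly lower semicontinuous, and it vanishes exactly for $\nu\in\mathrm{Eq}(A)$. By (F1),
$$|D(\nu|A)-D(\nu|B)|\le\|A-B\|_*. \tag{7}$$

Let $\nu$ be a TL point of $\rho_\Omega$. The von Neumann entropy obeys $S(\rho_\Omega)\le\mathrm{Tr}\,\rho_\Omega A_\Omega+\ln\mathrm{Tr}\,e^{-A_\Omega}$ for every $A$. Along the sequence defining $\nu$, (F1) therefore gives
$$\mathfrak s(\nu)\ge\limsup\frac{S(\rho_\Omega)}{|\Omega|},\qquad D(\nu|A)\le\liminf\frac{\mathcal D(\rho_\Omega\|\gamma[A_\Omega])}{|\Omega|}. \tag{8}$$

Taking TL points of extreme eigenvectors shows that $\limsup\mathrm{spr}(A_\Omega)/|\Omega|\le\|A\|_*$. Let $\mathcal B$ be the space of densities modulo those with $\|A\|_*=0$. Since $A$ and its spatial averages lie in the same class, $\|\cdot\|_*$ is twice the quotient norm. Hence $\mathcal B$ is complete. We regard $K$ also as a subset of $\mathcal B$.

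**(F2)** If $\|A\|_\lambda$ and $\|B\|_\lambda$ are finite for some $\lambda>0$ and $\mathrm{Eq}(A)\cap\mathrm{Eq}(B)\neq\emptyset$, then $A=B$ in $\mathcal B$. If $d=1$ and $\|A\|_\lambda<\infty$, then $\mathrm{Eq}(A)$ is a single state. The same is true in any dimension for all sufficiently small $A$ with a given finite support. These are results of Roos and Israel [12, Theorem III.4.2], of Araki, and of Ref.[13]. All three are stated in Section 2.1 of the first paper of Ref.[9].

**(F3)** By the Lieb–Robinson bounds [14], a driving $h$ generates automorphisms $\tau^h_{t,s}$ which commute with translations and satisfy $\tau^h_{t,u}=\tau^h_{s,u}\tau^h_{t,s}$. Moreover,
$$\|U(t,s)^*A_\Omega U(t,s)-(\tau^h_{t,s}A)_\Omega\|=o(|\Omega|), \tag{9}$$
$$\|\tau^h_{t,s}A-\tau^{h'}_{t,s}A\|\le C\|A\|_\lambda\Big|\int_s^t\|h-h'\|\,du\Big|. \tag{10}$$
The constant $C$ is uniform when $|t-s|$ and the drivings are bounded. If $\|A\|_\lambda\le1$, then $\tau^h_{t,s}A$ lies within $C'e^{c|t-s|-\kappa n}$ of a density supported in $[-n,n]^d$, for some constants $C',c,\kappa>0$.

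Write $\tau_{t,s}=\tau^h_{t,s}$, $\tau_t=\tau_{t,0}$ and $\nu_t=\nu\circ\tau_t$, and let $\tau^0$ refer to $h_0$. By Eq.(9) the dynamics preserves $p$. By (F1) it then preserves $\mathfrak s$, as first shown by Lanford and Robinson [15]. Thus $D(\nu_t|A)=D(\nu|\tau_tA)$.

Put $\widetilde X_\varepsilon(t)=\mathsf M^t_\varepsilon[\tau_sX(s)]$. By Eqs.(6), (8) and (9), every TL point of $\rho^{(1)}_\varepsilon(t)$ has the form $\nu_t$ with $\nu\in\mathrm{Eq}(\widetilde X_\varepsilon(t))$. Also $\psi_\varepsilon(t)=\mathsf M^t_\varepsilon[p(X(s))]-p(\widetilde X_\varepsilon(t))$. The infinite-volume form of Eq.(5) follows: for every state $\nu$,
$$\mathsf M^t_\varepsilon[D(\nu_s|X(s))]=D(\nu|\widetilde X_\varepsilon(t))+\psi_\varepsilon(t). \tag{11}$$

**Lemma 1.** (a) *For every $\eta>0$ there is $C_\eta$ such that, for all $A,B\in K$ and all states $\nu$,*
$$\|A-B\|_*\le\eta+C_\eta[D(\nu|A)+D(\nu|B)].$$
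(b) *For any driving there is $t_0>0$ such that $\|\tau_{t,s}A\|_{\lambda/2}<\infty$ whenever $A\in K$ and $|t-s|<t_0$.*

*Proof.* (a) The triples $(A,B,\nu)$ with $\|A-B\|_*\ge\eta$ form a compact set. On it the bracket is lower semicontinuous, and positive by (F2). Hence it has a positive minimum, while $\|A-B\|_*$ is bounded.

(b) Let $L_uA=i\sum_x[h(u)_x,A]$. A term supported in $\Lambda$ meets at most $|Q||\Lambda|$ translates of $Q$, and each adds at most $|Q|$ sites. Hence $\|L_uA\|_{\lambda'}\le C\|A\|_{\lambda''}/(\lambda''-\lambda')$ for $0<\lambda'<\lambda''\le\lambda$. Iteration gives
$$\|L_{u_1}\cdots L_{u_n}A\|_{\lambda/2}\le(2Cn/\lambda)^n\|A\|_\lambda. \tag{12}$$
The Dyson series therefore converges in this norm for $|t-s|<\lambda/(2eC)$. ∎

## 4 Equivalence of the Ensembles

### 4.1 Integrals of Motion in the Remote Past

For a driving $h'$, let $\mathcal O(h')$ be the set of its integrals of motion with values in $K$. These are the maps $Y:\mathbb R\to K\subset\mathcal B$ with $\tau^{h'}_{t,s}Y(t)=Y(s)$. The distance $\|Y(t)-Y'(t)\|_*$ does not depend on $t$. It makes $\mathcal O(h')$ a compact metric space, possibly empty.

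Let $Y\in\mathcal O(h_0)$. For $0\le s-s'\le1$, Eq.(10) gives
$$\|\tau_sY(s)-\tau_{s'}Y(s')\|_*=\|(\tau_{s,s'}-\tau^0_{s,s'})Y(s)\|_*\le C\int_{s'}^s\|v\|\,du.$$
Summing over unit intervals shows that the Møller limit $\widehat Y=\lim_{s\to-\infty}\tau_sY(s)$ exists in $\mathcal B$. With $r(s)=C\int_{-\infty}^s\|v\|\,du$,
$$\|\tau_sY(s)-\widehat Y\|_*\le r(s),\qquad|D(\nu_s|Y(s))-D(\nu|\widehat Y)|\le r(s). \tag{13}$$

**Lemma 2.** *Let $h_0(\cdot+s_k)\to h'$ and $Y'\in\mathcal O(h')$. Then there is $Y\in\mathcal O(h_0)$ with $Y(s_k)\to Y'(0)$ along a subsequence.*

*Proof.* The maps $Y\mapsto Y(s_k)$ are isometries of $\mathcal O(h_0)$ into $K$. By the Arzelà–Ascoli theorem a subsequence converges. By Eq.(10), each $\lim Y(s_k)$ is the initial value of an element of $\mathcal O(h')$. This defines an isometric embedding $\iota:\mathcal O(h_0)\to\mathcal O(h')$.

By recurrence there is likewise an isometric embedding $\iota'$ in the opposite direction. An isometry of a compact metric space into itself is onto. Hence $\iota\iota'$ is onto, and so is $\iota$. ∎

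**Lemma 3.** *If $\psi=0$, there are $Y\in\mathcal O(h_0)$ and $\varepsilon_k\downarrow0$ such that $\mathsf M^0_{\varepsilon_k}[\|X(s)-Y(s)\|_*]\to0$.*

*Proof.* Choose $\varepsilon_k\downarrow0$ with $\psi_k=\psi_{\varepsilon_k}(0)\to0$, and choose $\nu^k\in\mathrm{Eq}(\widetilde X_{\varepsilon_k}(0))$. By Eq.(11),
$$\mathsf M^0_{\varepsilon_k}[D(\nu^k_s|X(s))]=\psi_k. \tag{14}$$
Let $m_k(s)=\min_{A\in K}D(\nu^k_s|A)$. These functions are uniformly Lipschitz, by entropy conservation and Eq.(10) with $h'=0$.

Cut $[-2/\varepsilon_k,-1/\varepsilon_k]$ into equal intervals of length $\ell_k$, with $\ell_k\to\infty$ and $\ell_k\psi_k\to0$. By Eq.(14), the integral of $m_k$ over one of them is at most $e^2\ell_k\psi_k$. Let $s_k$ be its midpoint. Then $s_k\to-\infty$, and $m_k(s_k+u)\to0$ for every $u$.

Pass to a subsequence with $\nu^k_{s_k}\to\mu$ and $h_0(\cdot+s_k)\to h'$. Then also $h(\cdot+s_k)\to h'$, so $\nu^k_{s_k+u}\to\mu\circ\tau^{h'}_{u,0}$. By lower semicontinuity, this state belongs to $\mathrm{Eq}(Y'(u))$ for some $Y'(u)\in K$.

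Consequently $Y'(u')$ and $\tau^{h'}_{u,u'}Y'(u)$ have a common equilibrium state. For $|u-u'|<t_0$ they are equal in $\mathcal B$, by Lemma 1(b) and (F2). Composing short steps gives $Y'\in\mathcal O(h')$.

Let $A_k$ attain the minimum $m_k(s_k)$. Every limit point of $A_k$ has $\mu$ as an equilibrium state, so $A_k\to Y'(0)$ in $\mathcal B$. Take $Y$ and a further subsequence from Lemma 2. Eq.(7) gives $D(\nu^k_{s_k}|Y(s_k))\to0$. Using Eq.(13) twice,
$$D(\nu^k_s|Y(s))\le D(\nu^k_{s_k}|Y(s_k))+r(s_k)+r(s).$$
The average $\mathsf M^0_{\varepsilon_k}$ of the right side tends to zero. Together with Eq.(14) and Lemma 1(a), this proves the lemma. ∎

### 4.2 Theorem and Proof

For a density $A$, the generating functional of NESOM-1 is
$$\psi(t;A)=-\lim_{\varepsilon\downarrow0}\lim_{|\Omega|\to\infty}|\Omega|^{-1}\ln\mathrm{Tr}\exp\big(\mathsf M^t_\varepsilon[\ln\rho_q(s;t)]-A_\Omega\big).$$

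**Theorem 1.** *Under Assumptions 1 and 2, let $X$ either solve BE-2, or solve BE-1 with $\psi=0$. Then:*

(a) *The limit $Z=\lim_{s\to-\infty}\tau_sX(s)$ exists in $\mathcal B$. If $v(t)=0$ for $t\le0$, then $\tau_sX(s)=X(0)=Z$ for all $s\le0$.*

(b) *Every limit state of either ensemble at time $t$ has the form $\nu_t$ with $\nu\in\mathrm{Eq}(Z)$.*

(c) *For every density $A$, the generating functional exists and equals $p(Z)-p(Z+\tau_tA)$.*

(d) *If $\mathrm{Eq}(Z)=\{\omega\}$, then for every density $A$*
$$\langle A\rangle^{(1)}_t=\langle A\rangle^{(2)}_t=\omega(\tau_tA)=\frac{d}{df}\psi(t;fA)\Big|_{f=0},$$
*and $X$ solves both BE-1 and BE-2.*

*Proof.* **Step 1.** BE-2 implies $\psi=0$. This is the argument of Refs.[7,8], in the present setting.

Let TL points $\mu^k$ of $\rho^{(2)}_{\varepsilon_k}(0)$ converge to $\mu$ as $\varepsilon_k\downarrow0$. The operators $U(s,0)\rho^{(2)}_\varepsilon(0)U(s,0)^*$ and $\rho^{(2)}_\varepsilon(s)$ differ by at most $2\varepsilon|s|$ in trace norm. Hence $\mu_s$ is a limit state at time $s$, and BE-2 gives
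$$\sigma(s):=\lim|\Omega|^{-1}S(\rho_q(s))=p(X(s))+\mu_s(X(s)).$$
Concavity of $S$ and Eq.(8) give $\mathfrak s(\mu^k)\ge\mathsf M^0_{\varepsilon_k}[\sigma]$. By Eq.(11) with $\nu=\mu$,
$$0\le\psi_{\varepsilon_k}(0)\le\mathsf M^0_{\varepsilon_k}[\sigma]-\mathfrak s(\mu)\le\mathfrak s(\mu^k)-\mathfrak s(\mu).$$
Upper semicontinuity of $\mathfrak s$ yields $\psi=0$.

**Step 2.** In either case Lemma 3 now supplies $Y$ and $\varepsilon_k$. Put
$$Z=\widehat Y,\qquad\delta_\varepsilon(t)=\mathsf M^t_\varepsilon[\|\tau_sX(s)-Z\|_*].$$
By Eq.(13), $\delta_{\varepsilon_k}(t)\to0$ for every $t$. We claim that, for both $\alpha$,
$$D(\nu|Z)\le\delta_\varepsilon(t)\quad\text{whenever }\nu_t\text{ is a TL point of }\rho^{(\alpha)}_\varepsilon(t). \tag{15}$$

For $\alpha=1$ this follows from Eq.(7), because $\|\widetilde X_\varepsilon(t)-Z\|_*\le\delta_\varepsilon(t)$. For $\alpha=2$, convexity of $\mathcal D$ and Eq.(6) give
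$$\mathcal D\big(\mathsf M^t_\varepsilon[\rho_q(s;0)]\,\big\|\,\gamma[Z_\Omega]\big)\le\mathsf M^t_\varepsilon\big[\mathrm{spr}\big(U(s,0)^*X_\Omega(s)U(s,0)-Z_\Omega\big)\big].$$
Divide by $|\Omega|$ and use Eqs.(8), (9) and Fatou's lemma for the bounded integrand.

**Step 3.** Fix $t$ and consider the ensemble whose BE hold. By Eq.(15) along $\varepsilon_k$, it has a limit state $\nu_t$ with $\nu\in\mathrm{Eq}(Z)$. Let $\zeta\in\mathrm{Eq}(X(t))$ be a TL point of $\rho_q(t)$.

By the BE, $\nu_t$ and $\zeta$ agree on $V$, which contains $X(t)$ and $Y(t)$. The definition of $D$ and Eq.(13) then give
$$D(\zeta|Y(t))+D(\nu_t|X(t))=D(\nu_t|Y(t))+D(\zeta|X(t))\le r(t).$$
Lemma 1(a), applied to $\zeta$, gives $\|X(t)-Y(t)\|_*\le\eta+C_\eta r(t)$ for every $\eta>0$. This distance therefore tends to zero as $t\to-\infty$, and it vanishes where $r(t)=0$. With Eq.(13) this proves (a).

**Step 4.** By (a), $\delta_\varepsilon(t)\to0$ as $\varepsilon\downarrow0$, with no restriction to a sequence. Eq.(15) now gives (b).

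Eq.(11) with $\nu\in\mathrm{Eq}(Z)$ gives $\psi_\varepsilon(t)\le\delta_\varepsilon(t)$. Before $\varepsilon$L, the generating functional equals
$$\psi_\varepsilon(t)+p(\widetilde X_\varepsilon(t))-p(\widetilde X_\varepsilon(t)+\tau_tA).$$
By (F1) this differs from $p(Z)-p(Z+\tau_tA)$ by at most $2\delta_\varepsilon(t)$, which proves (c). Statement (d) follows from (b), (c) and (F1). ∎

**Corollary.** *Under Assumptions 1 and 2, suppose that either*

(i) *$d=1$ and $\|v(t)\|\le Ce^{\eta t}$ for some $\eta>0$, or*

(ii) *$v(t)=0$ for $t\le0$, and $X(0)$ has a single equilibrium state.*

*Then Eq.(4) holds, and either side of it implies that the ensembles agree on all densities at all times.*

*Proof.* By Step 1 and (d), it suffices to show that $\mathrm{Eq}(Z)$ is a single state. In case (ii), $Z=X(0)$. In case (i), choose representatives of $Y$ in $K$ and write
$$Z=Y(0)+\sum_{j\ge1}\tau_{-j}\big(\tau^0_{1-j,-j}-\tau_{1-j,-j}\big)Y(1-j).$$
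By (F3), the $j$-th term has norm $O(e^{-\eta j})$, and it lies within $O(e^{cj-\kappa n})$ of a density supported in $[-n,n]$. Summing the smaller of the two bounds shows that $Z$ lies within $O(e^{-\kappa'n})$ of such a density, with $\kappa'>0$. Hence $\|Z\|_{\lambda'}<\infty$ for $\lambda'<\kappa'/2$, and (F2) applies. ∎

**Remark.** Even if $\mathrm{Eq}(Z)$ is not a single state, (b), (c) and (F1) show that the ensembles agree on every $A$ for which $\psi(t;fA)$ is differentiable at $f=0$. For the present systems, Theorem 1 therefore contains the theorem of Refs.[7,8], and it gives Eq.(4) under their postulate as well.

## 5 The Converse Statement

### 5.1 Counterexample

**Theorem 2.** *There is a system satisfying the hypotheses of the Corollary, with the energy among its gross variables and with a real-analytic generating functional, for which a solution of BE-1 does not solve BE-2.*

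*Proof.* Take independent spins of integer magnitude $m\ge1$ with $h=S^z$. In the eigenbasis $|j\rangle$ of $S^z$, put
$$N=1-|0\rangle\langle0|,\qquad R=\sum_{j\ne0}|j\rangle\langle-j|,\qquad P_1=S^z,\qquad P_2=2N+R.$$
Consider the constant history $X=FP_2$ with $F>0$. All averages reduce to a single site, where
$$\rho_q=z^{-1}\big[|0\rangle\langle0|+e^{-2F}(N\cosh F-R\sinh F)\big],\qquad z=1+2me^{-2F}\cosh F.$$

The operator $N$ is conserved, and $\mathsf M^t_\varepsilon[\tau_sR]=O(\varepsilon)$. Hence NESOM-1 converges to the product of the states $\gamma[2FN]$, and
$$\psi(F)=\ln\frac{e^{2F}+2m\cosh F}{e^{2F}+2m},\qquad\psi'(F)=\langle P_2\rangle^{(1)}-\mathrm{Tr}\,\rho_qP_2 .$$
The generating functional is $\ln z-\ln\mathrm{Tr}\,e^{-2FN-f_1P_1-f_2P_2}$, which is real-analytic. The average of $P_1$ vanishes in all the ensembles.

The function $\psi(F)$ is positive for $F>0$ and tends to zero as $F\to0$ and as $F\to\infty$. It thus has a maximum at some $F_*>0$, and there BE-1 holds. For $m=1$, $e^{F_*}$ is the root of $x^3-3x^2-2x-2$ between 3 and 4.

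In NESOM-2 the average of $N$ keeps its quasi-equilibrium value, while that of $R$ vanishes. Therefore
$$\langle P_2\rangle^{(2)}-\mathrm{Tr}\,\rho_qP_2=2mz^{-1}e^{-2F}\sinh F>0,$$
and BE-2 fails at $F_*$. ∎

In this example BE-1 selects all critical points of $\psi(F)$, whereas BE-2 selects only its zero.

### 5.2 Converse near Equilibrium

Let $h_0$ be constant, and let $V$ be spanned by finitely many local densities. Let $W\subset V$ consist of the conserved ones, for which $\tau^0_sY=Y$ in $\mathcal B$. Call $X_*\in W$ *regular* if it has the following equilibrium properties.

1. Every $X\in V$ near $X_*$ has a single equilibrium state $\omega_X$.
2. On each finite-dimensional space of local densities containing $X_*$, the pressure is $C^2$ near $X_*$.
3. The Hessian $(A,B)$ of $p$ at $X_*$ is positive definite on $V$. The seminorm $|A|=(A,A)^{1/2}$ obeys $|A|\le Cn^a\|A\|$ for $A$ supported in $[-n,n]^d$, $n\ge1$, with fixed $C$ and $a$.

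The point $X_*=0$ is regular when the gross variables are linearly independent in $\mathcal B$. This follows from (F2) and the analyticity of the pressure at high temperature [13,16]. In that case $(A,B)=\sum_x[\mathrm{tr}(AB_x)-\mathrm{tr}A\,\mathrm{tr}B]$, with $\mathrm{tr}$ the normalized trace. A neighborhood of this point covers all sufficiently high temperatures.

Complete the local densities, modulo null vectors, to a Hilbert space $\mathcal H$, as in linearized hydrodynamics [17]. Let $LA=i\sum_x[(h_0)_x,A]$. Since $X_*$ is conserved, $p(X_*+f\tau^0_sA)=p(X_*+fA)$. Differentiating first in $s$ and then in $f$ gives $(A,LA)=0$.

By Eq.(12) and property 3, local densities are analytic vectors for $L$. By Nelson's theorem [18], $L$ is essentially skew-adjoint on them. Let $E_\varpi$ be its eigenprojections in the complexified space, and let $\Pi$ project onto the orthogonal complement of $W$ in $V$. Put
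$$\theta=\sup_\varpi\|\Pi E_\varpi\Pi\|.$$
This is the largest Drude weight of the non-conserved gross variables at any one frequency, relative to their susceptibility. It is zero if their equilibrium correlations decay.

**Theorem 3.** *Under Assumptions 1 and 2, let $X_*$ be regular and $\theta<1/4$. There is $\delta'>0$ such that every solution of BE-1 with $\limsup_{t\to-\infty}|X(t)-X_*|<\delta'$ has $\psi=0$. If $v(t)=0$ for $t\le0$, or in case (i) of the Corollary, BE-1 and BE-2 therefore have the same solutions among these histories. On those solutions the ensembles agree on all densities.*

Only the remote past of the history has to be near equilibrium. For $Y\in W$ near $X_*$ and a state $\nu$, define $y(\nu)\in V$ by $(y(\nu),A)=\nu(A)-\omega_Y(A)$ for all $A\in V$.

**Lemma 4.** *For every $\eta>0$ there are $T,\delta>0$ such that $|Y-X_*|\le\delta$ and $D=D(\nu|Y)\le\delta$ imply*
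$$|y(\nu)|^2\le(2+\eta)D,\qquad\frac1T\int_{-T}^0|\Pi y(\nu\circ\tau^0_s)|^2ds\le(2\theta+\eta)D.$$

*Proof.* By the mean ergodic theorem for Hilbert–Schmidt operators,
$$M_T=\frac1T\int_{-T}^0e^{sL}\Pi e^{-sL}ds\longrightarrow\sum_\varpi E_\varpi\Pi E_\varpi$$
in norm. The limit has norm $\theta$. Fix $T$ with $2\|M_T\|<2\theta+\eta$.

The case $D=0$ is trivial by property 1. Suppose that one of the bounds fails along a sequence with $Y_k\to X_*$ and $0<D_k=D(\nu^k|Y_k)\to0$. Put $\xi^k_s=(\nu^k\circ\tau^0_s-\omega_{Y_k})/\sqrt{D_k}$.

For local $A$ and real $b$, expand the pressure in the inequality $D(\nu^k\circ\tau^0_s|Y_k-b\sqrt{D_k}A)\ge0$. Since $D(\nu^k\circ\tau^0_s|Y_k)=D_k$, we obtain
$$b\,\xi^k_s(A)\le1+\tfrac12b^2(|A|^2+o(1))$$
uniformly in $s$. Hence $\limsup_k\sup_s|\xi^k_s(A)|\le\sqrt2\,|A|$.

Also $\partial_s\xi^k_s(A)=\xi^k_s(LA)$, and $LA$ is local. The Arzelà–Ascoli theorem and a diagonal argument give a limit $\xi_s\in\mathcal H$ with $|\xi_s|\le\sqrt2$ and $\partial_s(\xi_s,A)=(\xi_s,LA)$. Because local densities form a core, $\xi_s=e^{-sL}\xi_0$.

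After division by $D_k$, the two left sides in the lemma thus have limits at most $2$ and $(\xi_0,M_T\xi_0)\le2\|M_T\|$. This is a contradiction. ∎

*Proof of Theorem 3.* Fix $\eta\in(0,1)$ with $(2+\eta)(2\theta+\eta)<(1-\eta)^2$, and take $T,\delta$ from Lemma 4. Let $\delta'\le\delta$. Put $G(s)=\Pi X(s)$ and $g=\limsup_{s\to-\infty}|G(s)|<\delta'$.

Choose $\varepsilon_k\downarrow0$ such that $\mathsf M^0_{\varepsilon_k}[X-G]$ converges to some $Y\in W$. Then $|Y-X_*|\le\delta'$. The derivation of Eq.(13) applies uniformly to bounded subsets of $W$, and $Y\mapsto\widehat Y$ is linear there. For every fixed $t$ it follows that
$$\widetilde X_{\varepsilon_k}(t)=\widehat Y+\mathsf M^t_{\varepsilon_k}[\tau_sG(s)]+o(1)\quad\text{in }\mathcal B.$$

Let $\nu^k_t$ be a TL point of $\rho^{(1)}_{\varepsilon_k}(t)$, and put $D_k=D(\nu^k|\widehat Y)$. Take $\mu\in\mathrm{Eq}(\widehat Y)$. By Eq.(13), $\mu_s\to\omega_Y$ as $s\to-\infty$. Comparing $\nu^k$ with $\mu$ in the variational principle for $\widetilde X_{\varepsilon_k}(t)$ gives
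$$D_k\le-\mathsf M^t_{\varepsilon_k}[(y(\nu^k_s),G(s))]+o(1)\le g\,\mathsf M^t_{\varepsilon_k}\big[|\Pi y(\nu^k_s)|^2\big]^{1/2}+o(1). \tag{16}$$
Since $y$ is bounded, $D_k<\delta/2$ for large $k$ if $\delta'$ is small enough.

Cut the past into intervals of length $T$. By Eq.(13), $D(\nu^k_s|Y)\le D_k+r(s)$. Lemma 4 thus applies to all intervals before some time independent of $k$. By Eq.(10), replacing $h$ by $h_0$ within an interval makes an error that vanishes in the remote past, uniformly in $k$. The weight in Eq.(1) varies by the factor $e^{\varepsilon_kT}\to1$ over each interval. Hence
$$\mathsf M^t_{\varepsilon_k}\big[|\Pi y(\nu^k_s)|^2\big]\le(2\theta+\eta)D_k+o(1).$$
With Eq.(16) this gives $\limsup D_k\le(2\theta+\eta)g^2$.

Now take $t$ sufficiently early. BE-1 says that $y(\nu^k_t)\to y(\omega_{X(t)})$. By continuity of the Hessian, $|y(\omega_{X(t)})|\ge(1-\eta)|X(t)-Y|$ if $\delta'$ is small enough. The first bound of Lemma 4 yields
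$$(1-\eta)^2|X(t)-Y|^2\le(2+\eta)\big[(2\theta+\eta)g^2+r(t)\big].$$
Since $|G(t)|\le|X(t)-Y|$, letting $t\to-\infty$ forces $g=0$, and then $X(t)\to Y$. Thus $D(\mu_s|X(s))\to0$, and Eq.(11) gives $\psi=0$.

If $v(t)=0$ for $t\le0$, Theorem 1(a) gives $X(0)=Y$, so case (ii) holds. The remaining assertions follow from the Corollary, since a solution of BE-2 in this class also has $X(0)\in W$ near $X_*$. To see the latter, note that by Theorem 1(a) its past spans an $L$-invariant subspace of $V$. An eigenvector in that subspace with nonzero frequency would be orthogonal to $W$ and give $\theta=1$. Hence that past is constant and lies in $W$. ∎

The condition on $\theta$ can be verified for interacting models. Take $X_*=0$, the Hamiltonian $h_0=\sum_{j=1}^33^j\sigma^z_0\sigma^z_{je_1}$, and the gross variables $h_0$ and $\sigma^x_0$. The standard Ising precession formula gives
$$(\sigma^x_0,e^{sL}\sigma^x_0)=\prod_{j=1}^3\cos^2(2\cdot3^js).$$
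Its 27 frequencies are distinct, so $\theta=1/8$. The moments of the spectral measure of $\Pi\sigma^x_0$ depend continuously on $h_0$. The measure is therefore weakly continuous at this model, and its largest atom is upper semicontinuous. Thus $\theta<1/4$ persists under all sufficiently small perturbations of $h_0$ of a given range.

The restriction to a neighborhood of equilibrium cannot be removed. For the model of Theorem 2, $|2N|^2=8m/(2m+1)^2$ and $|R|^2=2m/(2m+1)$ at $X_*=0$. This gives $\theta=4/(2m+5)$, which is below $1/4$ for $m\ge6$.

## 6 Conclusion

The balance equations of NESOM-1 can have solutions that NESOM-2 rejects. For the systems considered, and away from phase coexistence, these are exactly the solutions with $\psi>0$. On all other solutions both ensembles converge to the same exact solution of the Liouville equation. The existence of the generating functional and of its first derivative are consequences rather than postulates.

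The positive results concern homogeneous lattice systems, bounded histories and the order of limits in Eq.(3). In that setting, Theorem 1(a) shows that a solution of BE-2 is an exact integral of motion until a perturbation acts. Balance equations imposed at finite $\varepsilon$, and kinetic or hydrodynamic scaling limits, are not treated. We do not know whether recurrence can be dropped from Theorem 1, or the bound on $\theta$ from Theorem 3.

## Appendix I

At phase coexistence BE-2 need not imply BE-1. Hence the postulate of Ref.[8] cannot simply be deleted, and neither can the uniqueness condition in the Corollary.

Put two sets of Pauli matrices, $\boldsymbol\sigma$ and $\boldsymbol\kappa$, at each site of $\mathbb Z^2$. Let $n=(1+\sigma^z_0)/2$ and
$$P_1=-\sigma^z_0(\sigma^z_{e_1}+\sigma^z_{e_2}),\qquad P_2=\kappa^z_0,\qquad h_0=P_1.$$
Take $v(t)=\frac12n\kappa^x_0$ for $0<t<1$, and $v(t)=0$ otherwise. Then $\tau_tP_1=P_1$ and
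$$\tau_tP_2=(1-n)\kappa^z_0+n\,\mathbf e(t)\cdot\boldsymbol\kappa_0,\qquad\mathbf e=(0,\sin\vartheta,\cos\vartheta),$$
where $\vartheta(t)=\min(\max(t,0),1)$.

Choose $b_0>0$, and choose $\beta$ so large that the Ising spontaneous magnetization $m_*$ is positive. Set
$$X(t)=\beta P_1-b(t)P_2,\qquad\tanh b(t)=\tfrac12(1+\cos\vartheta(t))\tanh b_0.$$
In NESOM-2 the distribution of $\sigma^z$ is the zero-field Ising measure with free boundary conditions. Thus $\langle n\rangle^{(2)}_t=1/2$ and $\langle P_2\rangle^{(2)}_t=\tanh b(t)$, so BE-2 holds.

In NESOM-1,
$$\widetilde X_\varepsilon(t)=\beta P_1-(1-n)\tilde b\,\kappa^z_0-n\,\mathbf c\cdot\boldsymbol\kappa_0,\qquad\tilde b=\mathsf M^t_\varepsilon[b],\quad\mathbf c=\mathsf M^t_\varepsilon[b\,\mathbf e].$$
For $t>0$ we have $|\mathbf c|<\tilde b$. Tracing out $\boldsymbol\kappa$ leaves the Ising model in the field $\frac12\ln(\cosh|\mathbf c|/\cosh\tilde b)$. This field is negative and tends to zero with $\varepsilon$. Since TL precedes $\varepsilon$L, the magnetization tends to $-m_*$ [19]. Hence
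$$\langle P_2\rangle^{(1)}_t-\tanh b(t)=\tfrac12m_*(1-\cos\vartheta(t))\tanh b_0>0,$$
and BE-1 fails for every $t>0$.

## Appendix II

Zubarev and Kalashnikov [4] obtained the same transport equations in both versions under a weakening of correlations of the fluxes. The condition in Theorem 3 is related in spirit. However, it involves only an equilibrium two-point function and does not require that function to decay.

Tishchenko [6] compared the expansions of the two classical ensembles term by term. Appendix II of Ref.[8] explains that this needs an unproved integrability of correlators. Theorem 2 shows that the unconditional conclusion is false for quantum systems, even on solutions of BE-1.

Bitensky's argument [5], known to us through Ref.[8], is classical and requires $\Psi_\varepsilon\to0$. Here the system is quantum, and only $\Psi_\varepsilon/|\Omega|$ has to vanish.

Of Theorem 1, Step 1 is due to Auslender and Kalashnikov [7,8]. They also obtained agreement of averages on solutions of BE-2, given the differentiability postulate for the observables concerned.

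The closest relative of Lemma 3 is a theorem of Ref.[10]. For constant Hamiltonians, it states that if a steady state is an equilibrium state of a sufficiently regular interaction, then that interaction is a constant of motion. Lemma 3 treats time-dependent Hamiltonians and histories which are in equilibrium only approximately and on average, and it produces one exact integral that follows the history.
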